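\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}


\title[Sharp a priori estimates in arbitrary domains]{Sharp a priori estimates for critical $p$--Laplace equations in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for $-\Delta_pu=f(x,u)$, where $f$ has critical Sobolev growth, in an arbitrary domain of $\R^n$. We prove that in each of its nodal domains, a finite-energy solution is comparable from above and below with the capacitary potential of that nodal domain. In the whole space, this refines the decay estimates of V\'etois. We also bound solutions in terms of any positive supersolution, by an explicit a priori estimate which is valid up to the sharp energy threshold. The results extend to operators with a potential on weighted manifolds, assuming only a Sobolev inequality, and in this class both exponents in the a priori estimate are optimal. Finally, we replace the critical growth by an optimal Dini condition.
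\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec1}

This paper deals with the Dirichlet problem
\begin{equation}\label{Eq1}
\left\{\begin{aligned}&-\Delta_pu=f(x,u)\quad\text{in }\Omega,\\
&u\in D^{1,p}_0(\Omega).
\end{aligned}\right.
\end{equation}
Here $1<p<n$, $\Omega$ is any connected open subset of $\R^n$, $\Delta_pu:=\divergence(|\nabla u|^{p-2}\nabla u)$, and $D_0^{1,p}(\Omega)$ is the completion of $C_c^\infty(\Omega)$ for the norm $\|\nabla u\|_{L^p}$. We set $p^*:=np/(n-p)$ and assume that $f$ is a Carath\'eodory function satisfying, for some $\Lambda>0$,
\begin{equation}\label{Eq2}
|f(x,s)|\le\Lambda|s|^{p^*-1}\quad\text{for a.e. }x\in\Omega\text{ and all }s\in\R.
\end{equation}

For a domain $D\subset\R^n$, we let $G_D$ be the $p$--capacitary potential in $D$ of a fixed closed ball $K\subset D$. Thus $G_D\in D_0^{1,p}(D)$ is continuous, positive and $p$--superharmonic in $D$, equal to $1$ on $K$, and $p$--harmonic in $D\setminus K$ (see~\cite{HKM}). For instance, the unit ball gives
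$$G_{\R^n}(x)=\min\big(1,|x|^{-\gamma}\big),\quad\text{where }\gamma:=\frac{n-p}{p-1}.$$
A nodal domain of $u$ is a connected component of $\{u\ne0\}$. We let $S$ be the best constant in the inequality $S\|\varphi\|_{L^{p^*}}^p\le\|\nabla\varphi\|_{L^p}^p$, and we define
\begin{equation}\label{Eq3}
\alpha:=\min\Big(1,\frac1{p-1}\Big),\qquad
\beta:=\sup_{\substack{a,b\in\R\\ a\ne b}}\frac{(|a|^{p-2}a-|b|^{p-2}b)(a-b)}{|a|^p-|b|^p-p|b|^{p-2}b\,(a-b)}.
\end{equation}
The number $\beta$ is finite, and $\alpha=\beta=1$ when $p=2$.

\smallskip
We now state the main result.

\begin{theorem}\label{Th1}
Let $p\in(1,n)$, let $\Omega\subset\R^n$ be any domain, let $f$ satisfy \eqref{Eq2}, and let $u$ be a solution of \eqref{Eq1}.
\begin{enumerate}
\item[(i)] There is a constant $C_0$ such that
\begin{equation}\label{Th1Eq1}
|u(x)|\le C_0\,G_\Omega(x)\quad\text{and}\quad|\nabla u(x)|\le C_0\,\frac{G_\Omega(x)}{d(x)}
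\end{equation}
for all $x\in\Omega$, where $d(x):=\min(\dist(x,\partial\Omega),1+|x|)$.
\item[(ii)] The function $u$ has finitely many nodal domains, and there is a constant $C_1$ such that in each nodal domain $D$,
\begin{equation}\label{Th1Eq2}
C_1^{-1}G_D\le|u|\le C_1G_D.
\end{equation}
In particular, if $u\ge0$ and $u\not\equiv0$, then $u\ge C_1^{-1}G_\Omega$ in $\Omega$.
\item[(iii)] Let $v\in W^{1,p}_{\rm loc}(\Omega)\cap C^0(\Omega)$ be positive and satisfy $-\Delta_pv\ge0$. If
$$\kappa:=\frac\Lambda S\bigg(\int_{\{|u|>v\}}|u|^{p^*}dx\bigg)^{p/n}<1,$$
then, for a constant $C$ depending only on $n$ and $p$,
\begin{equation}\label{Th1Eq3}
|u|\le\bigg(1+C\,\frac{\kappa^\alpha}{(1-\kappa)^\beta}\bigg)v\quad\text{in }\Omega.
\end{equation}
\end{enumerate}
When $\Omega=\R^n$, part {\rm(iii)} holds for every weak solution $u\in W^{1,p}_{\rm loc}(\R^n)$ of the equation, with no assumption of finite energy.
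\end{theorem}

The threshold $\kappa<1$ and the exponent $\alpha$ cannot be improved, even when $\Omega=\R^n$ (see Remark~\ref{Rem}).

\smallskip
For $\Omega=\R^n$, the estimates \eqref{Th1Eq1} are those of V\'etois~\cite[Theorem~1.1]{Vet}, who also proved that $u\ge c\,G_{\R^n}$ if $u\ge0$ and $\int_{\R^n}f(x,u)\,dx>0$. Theorem~\ref{Th1} contains this result and strengthens it already in $\R^n$. Indeed, \eqref{Th1Eq2} gives the exact size of every solution, with no sign condition on $u$ or on $\int f(x,u)\,dx$. Moreover, \eqref{Th1Eq3} gives $|u|\le C(n,p)\,k\,G_{\R^n}$ as soon as the number $k$ is so large that $\kappa\le1/2$ for $v=kG_{\R^n}$.

\smallskip
Decay estimates for $p=2$ go back to Jannelli--Solimini~\cite{JanSol}. For $p\ne2$, Vassilev~\cite{Vas} obtained the rate $|x|^{-\gamma}$ up to an arbitrarily small loss. The sharp estimates of~\cite{Vet} were complemented with a lower gradient bound by Sciunzi~\cite{Sci}, and were refined and extended to power weights by Shakerian--V\'etois~\cite{ShaVet}. Analogues have been proved by Xiang~\cite{Xia} for the Hardy potential, Ciraolo--Figalli--Roncoroni~\cite{CirFigRon} for anisotropic equations in convex cones, Loiudice~\cite{Loi} in Carnot groups, Dutta--Sandeep~\cite{DutSan} in the hyperbolic space, and Li--Shen--Wang~\cite{LiSheWan} for a fractional equation. These works rely on the symmetries of a model space or on explicit barriers. Such estimates were first used to classify the positive solutions of $-\Delta_pu=u^{p^*-1}$ with finite energy; for the classification without this assumption, see Zhang~\cite{Zha}. To our knowledge, for $p\ne2$, neither \eqref{Th1Eq1} in general domains nor \eqref{Th1Eq2} and \eqref{Th1Eq3} have been obtained before.

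\smallskip
Our bounds on $u$ use no scaling and no barrier, and they hold in the following setting. Let $p\in(1,\infty)$ and let $\Omega$ be a connected manifold without boundary. We equip $\Omega$ with a measurable Riemannian metric and a measure $\mu$, which are locally comparable with a smooth metric and its volume. We assume neither completeness nor any curvature bound. We set $X(\Omega):=W^{1,p}_{\rm loc}(\Omega)\cap C^0(\Omega)$ and write $X_c(\Omega)$ for the compactly supported elements. Given $W\in L^\infty_{\rm loc}(\Omega)$, we define
$$\langle\LL u,\varphi\rangle:=\int_\Omega\big(|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi+W|u|^{p-2}u\varphi\big)d\mu,\qquad Q(\varphi):=\langle\LL\varphi,\varphi\rangle,$$
and we assume that $Q\ge0$ on $X_c(\Omega)$. Inequalities involving $\LL u$ in an open set $O$ are tested with nonnegative functions in $X_c(O)$.

Since $W$ may be a Hardy potential with the critical constant, we use a weak form of the Dirichlet condition. For $s,t\ge0$, we set
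$$N(s,t):=t^2(s+t)^{p-2},\qquad N(0,0):=0.$$
We say that $u\in X(\Omega)$ satisfies the \emph{Dirichlet condition} if there are $\chi_j\in X_c(\{u\ne0\})$ such that $0\le\chi_j\le1$, $\chi_j\to1$ a.e. in $\{u\ne0\}$, and
\begin{equation}\label{Eq4}
\int_\Omega N\big(\chi_j|\nabla u|,|u||\nabla\chi_j|\big)d\mu\longrightarrow0.
\end{equation}
Continuous functions in $D_0^{1,p}(\Omega)$ have this property (Lemma~\ref{Lem1}). A \emph{Green potential} of $\Omega$ is a positive function $G\in X(\Omega)$ satisfying the Dirichlet condition and such that $\LL G\ge0$ in $\Omega$ and $\LL G=0$ outside a compact set. Green potentials always exist (Lemma~\ref{Lem2}).

The growth of the nonlinearity is described by a Carath\'eodory function $g:\Omega\times[0,\infty)\to[0,\infty)$ which is nondecreasing in $s$ and locally integrable in $x$ for each $s$. We assume that for all $r\in(0,1]$ and $\varphi\in X_c(\Omega)$,
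\begin{equation}\label{Eq5}
Q(\varphi)\le r\quad\Longrightarrow\quad\int_\Omega g(x,|\varphi|)|\varphi|^pd\mu\le r\,\omega(r),
\end{equation}
where $\omega:(0,1]\to(0,\infty)$ is nondecreasing and
\begin{equation}\label{Eq6}
\int_0^1\omega(r)^\alpha\,\frac{dr}r<\infty.
\end{equation}
The main example is
\begin{equation}\label{Eq7}
g(x,s)=\Lambda\sigma(x)s^{q-p},\quad\text{where}\quad S\bigg(\int_\Omega\sigma|\varphi|^qd\mu\bigg)^{p/q}\le Q(\varphi)
\end{equation}
for all $\varphi\in X_c(\Omega)$. Here $q>p$, $\Lambda$ and $S$ are positive numbers, and $\sigma\in L^1_{\rm loc}(\Omega)$ is nonnegative and not identically zero. In this case, \eqref{Eq5} and \eqref{Eq6} hold with $\omega(r)=\Lambda S^{-q/p}r^{q/p-1}$.

\begin{theorem}\label{Th2}
In the above setting, let $u\in X(\Omega)$ satisfy the Dirichlet condition and $|\LL u|\le g(x,|u|)|u|^{p-1}$ in $\Omega$. Let $v\in X(\Omega)$ be positive and satisfy $\LL v\ge0$.
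\begin{enumerate}
\item[(i)] If $\int_\Omega g(x,|u|)|u|^pd\mu<\infty$, then $u/v$ is bounded. Moreover, if $G$ is a Green potential of a nodal domain $D$ of $u$, then $|u|/G$ lies between two positive constants in $D$.
\item[(ii)] In the case \eqref{Eq7}, if
$$\kappa:=\frac\Lambda S\bigg(\int_{\{|u|>v\}}\sigma|u|^qd\mu\bigg)^{1-p/q}<1,$$
then \eqref{Th1Eq3} holds with a constant $C$ depending only on $p$ and $q$.
\item[(iii)] For all $1<p<q$, part {\rm(ii)} becomes false if $\alpha$ is replaced by a larger number or if $\beta$ is replaced by a smaller number.
\end{enumerate}
\end{theorem}

The examples in part (iii) involve a weight and a potential. We do not determine the best value of $\beta$ for the pure $p$--Laplacian.

\smallskip
As an illustration, take $\Omega=\R^n\setminus\{0\}$ and $W=-\lambda|x|^{-p}$, where $1<p<n$ and $0\le\lambda<((n-p)/p)^p$. If $|x|^{-\gamma_1}$ and $|x|^{-\gamma_2}$ are the two powers annihilated by $\LL$, then their minimum is a Green potential. Theorem~\ref{Th2} thus gives the rates found by Xiang~\cite{Xia} at the origin and at infinity, with no sign condition on the nonlinearity.

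\smallskip
Theorem~\ref{Th2} also shows how far \eqref{Eq2} can be relaxed in $\R^n$. Let $\omega:[0,\infty)\to[0,\infty)$ be continuous, nondecreasing and positive on $(0,\infty)$, with $r^{-p/(n-p)}\omega(r)$ nonincreasing. We consider the condition
\begin{equation}\label{Eq8}
|f(x,s)|\le\Lambda|x|^{-p}\,\omega\big(|x|^{n-p}|s|^p\big)|s|^{p-1},
\end{equation}
which reduces to \eqref{Eq2} when $\omega(r)=r^{p/(n-p)}$.

\begin{corollary}\label{Cor}
Let $p\in(1,n)$ and $\omega$ be as above. The following are equivalent.
\begin{enumerate}
\item[(a)] The Dini condition \eqref{Eq6} holds.
\item[(b)] For all $\Lambda>0$ and all Carath\'eodory functions $f$ satisfying \eqref{Eq8}, every solution $u$ of \eqref{Eq1} in $\R^n$ satisfies $u/G_{\R^n}\in L^\infty(\R^n)$.
\end{enumerate}
\end{corollary}

The proofs consist in studying the level sets of $\log(u/v)$. For $p=2$, it is classical that such a quotient solves a weighted equation to which Moser's iteration applies; see for instance Cao--Han~\cite{CaoHan}, and the introduction of~\cite{LiSheWan} for related substitutions in fractional problems. For $p\ne2$, we replace this equation by two energy inequalities. They use the test functions of D\'iaz--Sa\'a~\cite{DiaSaa} and Lindqvist~\cite{Lin}, which also underlie the comparison principles in~\cite{Xia,DutSan}. They also use Picone's identity~\cite{AllHua} and the simplified energy of Pinchover--Tertikas--Tintarev~\cite{PinTerTin}. Condition \eqref{Eq4} and Lemma~\ref{Lem2} are adapted from the theory of null sequences of Pinchover--Tintarev~\cite{PinTin}.

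\smallskip
The energy inequalities are proved in Section~\ref{Sec2}. In Section~\ref{Sec3}, we turn them into pointwise bounds, first by an iteration of De Giorgi type and then by a finer argument which yields the exponent $\beta$. The estimates in Theorems~\ref{Th1} and~\ref{Th2} are deduced in Section~\ref{Sec4}. Section~\ref{Sec5} contains the proofs of optimality and of Corollary~\ref{Cor}.

\section{Energy estimates}\label{Sec2}

In this section and the next, we work in the setting of Theorem~\ref{Th2}, and we omit $d\mu$ from the integrals.

The function $N$ is homogeneous of degree $p$, the map $t\mapsto N(s,t)/t$ is nondecreasing, and
\begin{equation}\label{Eq9}
N(s,\lambda t)\le(\lambda^2+\lambda^p)N(s,t)\quad\text{for all }\lambda\ge0.
\end{equation}
It follows that for every $\eps>0$,
\begin{align}
N(s,t_1+t_2)&\le C\big(N(s,t_1)+N(s,t_2)\big),\label{Eq10}\\
t_2\,N(s,t_1)/t_1&\le\eps N(s,t_1)+C_\eps N(s,t_2).\label{Eq11}
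\end{align}
To get \eqref{Eq11}, distinguish the cases $t_2\le\eps t_1$ and $t_1<t_2/\eps$. We also note that
\begin{equation}\label{Eq12}
N(s,t)\le t^p\ \text{ if }p\le2,\qquad N(s,t)\le C(t^p+s^{p-2}t^2)\ \text{ if }p>2.
\end{equation}

For vectors $a,b$ in a Euclidean space, we set $J(a):=|a|^{p-2}a$ and
\begin{align*}
E(a,b)&:=|a|^p-|b|^p-pJ(b)\cdot(a-b),\\
M(a,b)&:=(J(a)-J(b))\cdot(a-b).
\end{align*}
It is well known that each of the following quantities is comparable with $|a-b|^2(|a|+|b|)^{p-2}$, with constants depending only on $p$:
\begin{equation}\label{Eq13}
\begin{split}
E(a,b)\asymp M(a,b)&\asymp|J(a)-J(b)||a-b|\\
&\asymp N(|a|,|a-b|)\asymp N(|b|,|a-b|).
\end{split}
\end{equation}
Moreover,
\begin{equation}\label{Eq14}
M(a,b)\le\beta E(a,b).
\end{equation}
Indeed, for fixed $|a|$ and $|b|$, the difference $\beta E-M$ is an affine function of $a\cdot b$, and by \eqref{Eq3} it is nonnegative when $a\cdot b=\pm|a||b|$.

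Finally, let $u\in X(\Omega)$ and $0\le\zeta\in X_c(\{u>0\})$. Expanding $\nabla(u\zeta^p)$ gives Picone's identity
\begin{equation}\label{Eq15}
Q(u\zeta)-\langle\LL u,u\zeta^p\rangle=\int E\big(\nabla(u\zeta),\zeta\nabla u\big)\asymp\int N\big(\zeta|\nabla u|,u|\nabla\zeta|\big).
\end{equation}

We begin with two lemmas on the notions defined in the introduction.

\begin{lemma}\label{Lem1}
Let $u\in X(\Omega)$. Assume that there are $\varphi_j\in C_c^\infty(\Omega)$ such that $\varphi_j\to u$ a.e. and $\nabla\varphi_j\to\nabla u$ in $L^p(\Omega)$. Then $u$ satisfies the Dirichlet condition.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lem1}]
Up to a subsequence, $\nabla\varphi_j\to\nabla u$ a.e. and the functions $|\nabla\varphi_j|$ have a common majorant in $L^p$. We set
$$\psi_j:=\big(\min(|\varphi_j|,|u|)-1/j\big)_+\quad\text{and}\quad\chi_j:=\psi_j/|u|.$$
Then $\chi_j\in X_c(\{u\ne0\})$, $0\le\chi_j\le1$, and $\chi_j\to1$ a.e. in $\{u\ne0\}$. At almost every point of this set and for large $j$, the vector $\nabla\psi_j$ equals $\sgn(u)\nabla u$ or $\sgn(u)\nabla\varphi_j$. By dominated convergence,
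$$|u|\nabla\chi_j=\nabla\psi_j-\chi_j\nabla|u|\longrightarrow0\quad\text{in }L^p.$$
Now \eqref{Eq4} follows from \eqref{Eq12} and H\"older's inequality.
\end{proof}

\begin{lemma}\label{Lem2}
The manifold $\Omega$ has a Green potential.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lem2}]
Let $K$ be a closed coordinate ball and $(\Omega_j)$ be an increasing exhaustion of $\Omega$ by relatively compact domains containing $K$. We define
$$\lambda_j:=\inf\bigg\{Q(\varphi)+\frac1j\int|\varphi|^p:\ \varphi\in W_0^{1,p}(\Omega_j),\ \int_K|\varphi|^p=1\bigg\}.$$
This sequence is nonincreasing and has a limit $\lambda\ge0$. Since $Q\ge0$ and $W$ is bounded in $\Omega_j$, minimizing sequences are bounded in $W_0^{1,p}(\Omega_j)$. Hence there is a minimizer $G_j\ge0$, and
$$\LL G_j=(\lambda_j1_K-1/j)\,G_j^{p-1}\quad\text{in }\Omega_j.$$
By the Harnack inequality and the H\"older and Caccioppoli estimates of~\cite{Ser,Tru}, a subsequence converges locally uniformly and weakly in $W^{1,p}_{\rm loc}$ to a positive function $G\in X(\Omega)$. Testing with $G_j-G$ times a cutoff function and using \eqref{Eq13} shows that the convergence is strong in $W^{1,p}_{\rm loc}$. Thus $\LL G=\lambda1_KG^{p-1}$.

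We choose $0\le\varphi_j\in X_c(\Omega_j)$ so close to $G_j$ in $W^{1,p}$ that $\varphi_j\to G$ a.e. and
$$Q(\varphi_j)-\lambda\int_K\varphi_j^p\le\lambda_j-\lambda+1/j.$$
By \eqref{Eq15} with $\zeta=\varphi_j/G$, the functions $\chi_j:=\min(1,\varphi_j/G)$ satisfy \eqref{Eq4} with $u=G$.
\end{proof}

We now consider two functions $u,v\in X(\Omega)$ with $v>0$. In $\{u>0\}$, we define
$$\ell:=\log(u/v),\qquad a:=\nabla u/u,\qquad b:=\nabla v/v,$$
so that $\nabla\ell=a-b$. We write $E$ and $M$ for $E(a,b)$ and $M(a,b)$, and we put $\ell:=-\infty$ where $u\le0$. For $t\ge0$, we set
$$A_t:=\{\ell>t\}\quad\text{and}\quad m(t):=\int_{A_t}g(x,u)u^p.$$
We call the pair $(u,v)$ \emph{admissible} if the following two conditions hold.
\begin{enumerate}
\item[(H1)] We have $m(0)<\infty$, and in $A_0$,
$$\LL u\le g(x,u)u^{p-1}\quad\text{and}\quad\LL v\ge-g(x,v)v^{p-1}.$$
\item[(H2)] There are $\chi_j\in X_c(\Omega)$ such that $0\le\chi_j\le1$, $\chi_j\to1$ a.e. in $A_0$, and $\int_{A_t}N(\chi_j|\nabla u|,u|\nabla\chi_j|)\to0$ for each $t>0$.
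\end{enumerate}
By a \emph{profile}, we mean a Lipschitz, piecewise $C^1$ function $\Phi:\R\to[0,1]$ which vanishes on $(-\infty,t]$ for some $t>0$. Inside integrals, $\Phi$ and $\Phi'$ are evaluated at $\ell$. The corners of $\Phi$ play no role, since $M=0$ a.e. on each level set of $\ell$. We will often use the profiles
$$\Phi_{t,\delta}(s):=\min\big(1,(s-t)_+/\delta\big).$$

\begin{lemma}\label{Lem3}
Let $(u,v)$ be admissible and $\Phi$ be a profile. Then $u^pM$ is integrable in $A_t$ for all $t>0$, and
\begin{equation}\label{Lem3Eq1}
\int u^p(\Phi E+\Phi'M)\le2\int g(x,u)u^p\Phi.
\end{equation}
Moreover, the functions $z_j:=u\,\Phi(\ell)^2\chi_j\in X_c(\Omega)$ satisfy
\begin{equation}\label{Lem3Eq2}
\limsup_{j\to\infty}Q(z_j)\le\int g(x,u)u^p\Phi^{2p}+C\int u^p\big(|\Phi'|^2+|\Phi'|^p\big)M,
\end{equation}
where $C=C(p)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lem3}]
Suppose that $\Phi=0$ on $(-\infty,t]$, where $t>0$. Let $\chi\in X_c(\Omega)$ satisfy $0\le\chi\le1$, and put $\psi:=\Phi(\ell)\chi^p\in X_c(A_0)$. We test the two inequalities in (H1) with $u\psi$ and $u^pv^{1-p}\psi$ respectively, and we subtract. The terms containing $W$ cancel. Since $g(x,v)\le g(x,u)$ in $A_0$, we obtain
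$$\int u^p\big(E\psi+(J(a)-J(b))\cdot\nabla\psi\big)\le2\int g(x,u)u^p\psi.$$
We have $\nabla\psi=\Phi'\chi^p(a-b)+p\Phi\chi^{p-1}\nabla\chi$. By \eqref{Eq13} and \eqref{Eq11},
$$p\,\Phi\,|J(\chi a)-J(\chi b)||\nabla\chi|\le\eps\chi^pM+C_\eps N\big(\chi|a|,\Phi|\nabla\chi|\big).$$
Therefore
\begin{multline}\label{Lem3Eq3}
\int u^p\chi^p(\Phi E+\Phi'M)\le2\int g(x,u)u^p\Phi+\eps\int_{A_t}u^p\chi^pM\\
+C_\eps\int_{A_t}N\big(\chi|\nabla u|,\Phi u|\nabla\chi|\big).
\end{multline}
All these integrals are finite. For $\Phi=\Phi_{t,1}$, we have $\Phi E+\Phi'M\ge c(p)M$ a.e. in $A_t$. Choosing $\eps$ small then gives
\begin{equation}\label{Lem3Eq4}
\int_{A_t}u^p\chi^pM\le Cm(t)+C\int_{A_t}N\big(\chi|\nabla u|,\Phi_{t,1}u|\nabla\chi|\big).
\end{equation}
So far we have only used (H1). Taking $\chi=\chi_j$ and using (H2) and Fatou's lemma, we see that $u^pM\in L^1(A_t)$. For a general profile, we can now take $\chi=\chi_j$ in \eqref{Lem3Eq3} and pass to the limit by dominated convergence. Letting $\eps\to0$ proves \eqref{Lem3Eq1}.

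Next, let $\zeta:=\Phi(\ell)^2\chi_j$. Where $\Phi(\ell)=0$, we have $\nabla\zeta=0$ a.e. Elsewhere, \eqref{Eq10}, homogeneity, \eqref{Eq9} and \eqref{Eq13} give
\begin{align*}
N(\zeta|a|,|\nabla\zeta|)&\le C\Phi^{2p}\Big(N\Big(|a|,\frac{2|\Phi'|}{\Phi}|a-b|\Big)+N\big(\chi_j|a|,|\nabla\chi_j|\big)\Big)\\
&\le C\big(|\Phi'|^2+|\Phi'|^p\big)M+CN\big(\chi_j|a|,|\nabla\chi_j|\big).
\end{align*}
Also, $\langle\LL u,u\zeta^p\rangle\le\int g(x,u)u^p\Phi^{2p}$ by (H1). Thus \eqref{Lem3Eq2} follows from \eqref{Eq15} and (H2).
\end{proof}

\section{Pointwise bounds for quotients}\label{Sec3}

The first result of this section is an iteration of De Giorgi type, in which the steps are adapted to $\omega$.

\begin{lemma}\label{Lem4}
There is a constant $c_*=c_*(p)\in(0,1)$ with the following property. Let $(u,v)$ be admissible, and let $t_0>0$ and $r\in(0,1]$ satisfy $\omega(r)\le c_*$ and $m(t_0)\le r\omega(r)$. Then either
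$$\ell\le t_\infty:=t_0+\sum_{k\ge0}\big(\omega(2^{-k}r)/c_*\big)^\alpha\quad\text{in }\Omega,$$
or $u/v$ is a positive constant and $g(x,u)=0$ a.e. In particular, $u/v$ is bounded from above for every admissible pair.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lem4}]
Let $t>0$, $\delta\in(0,1]$, and $\Phi=\Phi_{t,\delta}$. By \eqref{Lem3Eq1},
$$\int_{\{t<\ell<t+\delta\}}u^pM\le2\delta\,m(t).$$
Since $1/\alpha=\max(1,p-1)$, we deduce from \eqref{Lem3Eq2} that
$$\limsup_{j\to\infty}Q(z_j)\le\big(1+C\delta^{-1}+C\delta^{1-p}\big)m(t)\le C_*\delta^{-1/\alpha}m(t),$$
where $C_*=C_*(p)\ge1$. As $z_j\to u$ a.e. in $A_{t+\delta}$, Fatou's lemma and \eqref{Eq5} show that
\begin{equation}\label{Lem4Eq1}
C_*\delta^{-1/\alpha}m(t)<r'\le1\quad\Longrightarrow\quad m(t+\delta)\le r'\omega(r').
\end{equation}
We set
$$c_*:=\frac1{4C_*},\quad r_k:=2^{-k}r,\quad\delta_k:=\Big(\frac{\omega(r_k)}{c_*}\Big)^\alpha\le1,\quad t_{k+1}:=t_k+\delta_k.$$
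If $m(t_k)\le r_k\omega(r_k)$, then $C_*\delta_k^{-1/\alpha}m(t_k)\le r_k/4<r_{k+1}$. By \eqref{Lem4Eq1} and induction, $m(t_k)\le r_k\omega(r_k)$ for all $k$. By \eqref{Eq6}, $t_\infty$ is finite, and so $m(t_\infty)=0$.

Applying \eqref{Lem3Eq1} with $\Phi=\Phi_{t_\infty,1}$, we find that $\nabla\ell=0$ a.e. in $A_{t_\infty}$. Since $\Omega$ is connected, the function $(\ell-t_\infty)_+\in X(\Omega)$ is constant. The two alternatives correspond to this constant being zero or positive.

The last assertion follows because $\omega(r)\to0$ as $r\to0$ and $m(t)\to0$ as $t\to\infty$.
\end{proof}

For power growth, we can follow the energy of the level sets up to the threshold $\kappa=1$.

\begin{lemma}\label{Lem5}
Assume \eqref{Eq7}. Let $(u,v)$ be admissible, and suppose that
$$\kappa:=\frac\Lambda S\bigg(\int_{A_0}\sigma u^q\bigg)^{1-p/q}<1.$$
Then $u\le\big(1+C\kappa^\alpha(1-\kappa)^{-\beta}\big)v$ in $\Omega$, where $C=C(p,q)$.
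\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lem5}]
We divide $\mu$ by the number $\Lambda(S/\Lambda)^{q/(q-p)}$. This does not affect admissibility, and for the new measure,
\begin{equation}\label{Lem5Eq1}
\bigg(\int g(x,|\varphi|)|\varphi|^p\bigg)^{p/q}\le Q(\varphi)\quad\text{and}\quad\kappa=m(0)^{1-p/q}.
\end{equation}
In particular $m(0)<1$, and we can take $\omega(r)=r^{q/p-1}$. We put $\kappa(t):=m(t)^{1-p/q}$.

If $t>0$, $k>0$ and $\kappa(t)\le k\le c_*$, then Lemma~\ref{Lem4} applies with $t_0=t$ and $r=k^{p/(q-p)}$. Its second alternative is excluded since $\sigma\not\equiv0$. Hence
\begin{equation}\label{Lem5Eq2}
\sup_\Omega\ell\le t+C\kappa(t)^\alpha\quad\text{whenever }t>0\text{ and }\kappa(t)\le c_*.
\end{equation}
If $\kappa\le c_*$, the lemma follows by letting $t\to0$.

Assume now that $\kappa>c_*$, and let $L$ be the least positive integer such that $\kappa(L)\le c_*$. By \eqref{Lem5Eq2}, it suffices to prove that
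\begin{equation}\label{Lem5Eq3}
1-\kappa\le C\rho^L,\quad\text{where }\rho:=e^{-1/\beta}.
\end{equation}
We may suppose that $L\ge5$. For integers $i\ge1$, we define
$$d_i:=m(i)-m(i+1),\qquad e_i:=\int_{\{i<\ell<i+1\}}u^pM,\qquad F_i:=\sum_{k\ge i}\rho^{k-i}d_k.$$
Since $\sum d_i\le1$, we have
\begin{equation}\label{Lem5Eq4}
F_i=d_i+\rho F_{i+1}\le1\quad\text{and}\quad\sum_{i\ge1}F_i\le C.
\end{equation}
We apply Lemma~\ref{Lem3} with three different profiles.

\smallskip
First, we take $\Phi=\Phi_{i,1}$ on $(-\infty,i+1]$ and $\Phi(s)=e^{-(s-i-1)/\beta}$ for $s\ge i+1$. In $A_{i+1}$, we have $\Phi E+\Phi'M=\Phi\,(E-M/\beta)\ge0$ by \eqref{Eq14}. Moreover, $\Phi\le\rho^{k-i-1}$ on $[k,k+1]$ for all $k\ge i$. Thus \eqref{Lem3Eq1} gives
\begin{equation}\label{Lem5Eq5}
e_i\le CF_i\quad\text{for all }i\ge1.
\end{equation}

\smallskip
Second, for $i\ge2$, we take $\Phi=\Phi_{i-1,1}-\Phi_{i+1,1}$, which equals $1$ on $[i,i+1]$. By \eqref{Lem5Eq1}, Fatou's lemma and \eqref{Lem3Eq2},
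$$d_i^{p/q}\le d_{i-1}+d_i+d_{i+1}+C(e_{i-1}+e_{i+1}).$$
Together with \eqref{Lem5Eq4} and \eqref{Lem5Eq5}, this yields
\begin{equation}\label{Lem5Eq6}
d_i\le CF_{i-1}^{q/p}\quad\text{for all }i\ge2.
\end{equation}
For $\theta\in(0,1)$, the subadditivity of $s\mapsto s^\theta$ and \eqref{Lem5Eq6} give
$$\sum_{i\ge1}F_i^\theta\le\frac1{1-\rho^\theta}\sum_{i\ge1}d_i^\theta\le C_\theta\Big(1+\sum_{i\ge1}F_i^{\theta q/p}\Big).$$
After finitely many applications of this inequality, the exponent on the right is at least $1$, and the sum is then bounded by \eqref{Lem5Eq4}. We conclude that
\begin{equation}\label{Lem5Eq7}
\sum_{i\ge1}F_i^{q/p-1}\le C.
\end{equation}

\smallskip
Third, we take $\Phi=\Phi_{i,1}$ and set $Z:=\big(\int\Lambda\sigma(u\Phi^2)^q\big)^{p/q}\le1$. H\"older's inequality gives $\int g(x,u)u^p\Phi^{2p}\le\kappa(i)Z$. Hence \eqref{Lem5Eq1}, Fatou's lemma and \eqref{Lem3Eq2} imply
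$$Z\le\kappa(i)Z+Ce_i.$$
If $i\le L-2$, then $\kappa(i+1)>c_*$, and so $Z\ge m(i+1)^{p/q}\ge c(p,q)>0$. By \eqref{Lem5Eq5}, we obtain
\begin{equation}\label{Lem5Eq8}
1-\kappa(i)\le CF_i\quad\text{for }1\le i\le L-2.
\end{equation}

\smallskip
We now combine these estimates. For $2\le i\le L-2$, we have
$$d_{i-1}\le1-m(i)\le\frac q{q-p}\big(1-\kappa(i)\big)\le CF_i,$$
and therefore $F_{i-1}\le CF_i$. For $2\le i\le L-3$, it then follows from \eqref{Lem5Eq6} that $d_i\le CF_{i+1}^{q/p}$, so that
$$F_i\le\rho F_{i+1}\big(1+CF_{i+1}^{q/p-1}\big).$$
Iterating this inequality and using \eqref{Lem5Eq7}, we get $F_2\le C\rho^{L-4}F_{L-2}\le C\rho^L$. Finally, \eqref{Lem5Eq8} gives $1-\kappa\le1-\kappa(2)\le CF_2$, which proves \eqref{Lem5Eq3}.
\end{proof}

\section{Proofs of the estimates}\label{Sec4}

We start with the general result. The lower bound will follow from Lemma~\ref{Lem4} by exchanging the roles of the solution and of the Green potential.

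\begin{proof}[Proof of Theorem~\ref{Th2} (i) and (ii)]
Under the assumptions of either part, the pairs $(u,v)$ and $(-u,v)$ are admissible. Lemma~\ref{Lem5} gives (ii), since $\kappa^\alpha(1-\kappa)^{-\beta}$ is increasing in $\kappa$. Lemma~\ref{Lem4} gives the first assertion in (i).

Let $D$ be a nodal domain of $u$. We may assume that $u>0$ in $D$. The assumptions of the theorem remain true when $\Omega$ is replaced by $D$; for the Dirichlet condition, use the cutoff functions $\chi_j1_D\in X_c(D)$. Hence $u/G$ is bounded in $D$ for every Green potential $G$ of $D$.

Conversely, let $K\subset D$ be a compact set outside which $\LL G=0$. Let $\zeta\in X_c(D)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ near $K$, and let $\chi_j$ now denote the cutoff functions associated with $G$. Since $\LL G\ge0$,
$$\langle\LL G,G\chi_j^p\rangle=\langle\LL G,G\chi_j^p\zeta\rangle\le\langle\LL G,G\zeta\rangle.$$
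By \eqref{Eq15} and \eqref{Eq4}, the sequence $Q(G\chi_j)$ is bounded. We choose $\eps>0$ so small that $Q(\eps G\chi_j)\le1$ for all $j$ and $\eps G<u$ on $K$. By \eqref{Eq5} and Fatou's lemma, $\int_Dg(x,\eps G)(\eps G)^p<\infty$. In the set $\{\eps G>u\}$, we have $\LL(\eps G)=0$ and $\LL u\ge-g(x,u)u^{p-1}$. Thus $(\eps G,u)$ is admissible in $D$, and Lemma~\ref{Lem4} shows that $G/u$ is bounded.
\end{proof}

In the Euclidean case, we use two known regularity results. Weak solutions in $W^{1,p}_{\rm loc}$ of $|\Delta_pu|\le C(1+|u|^{p^*-1})$ are of class $C^1$ (see~\cite[Lemma~2.1]{Vet} and the references there; the argument is local). Moreover, bounds on $u$ and $\Delta_pu$ in a fixed ball give a bound on $\nabla u$ at its center (DiBenedetto~\cite{DiB}, Tolksdorf~\cite{Tol}).

\begin{proof}[Proof of Theorem~\ref{Th1} (i)--(iii)]
We are in the case \eqref{Eq7} with $W=0$, $\sigma=1$ and $q=p^*$. By Lemma~\ref{Lem1}, $u$ satisfies the Dirichlet condition and $G_D$ is a Green potential of $D$ for every domain $D$. Theorem~\ref{Th2} therefore gives (iii), the first estimate in \eqref{Th1Eq1}, and \eqref{Th1Eq2} with a constant depending on $D$.

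Let $D$ be a nodal domain. Applying \eqref{Eq15} to $\pm u$ with $\zeta=\chi_j1_D$, we get
$$S\|u\|_{L^{p^*}(D)}^p\le\liminf_{j\to\infty}Q(u\chi_j1_D)\le\Lambda\int_D|u|^{p^*}dx.$$
Thus $\int_D|u|^{p^*}dx\ge(S/\Lambda)^{n/p}$, and there are finitely many nodal domains. If $u\ge0$ and $u\not\equiv0$, then $u>0$ by the Harnack inequality, so $\Omega$ is the only nodal domain. This proves (ii).

It remains to estimate the gradient. Theorem~\ref{Th2} (i) with $v=G_{\R^n}$ gives $|u(y)|\le C(1+|y|)^{-\gamma}$. Since $\gamma(p^*-p)=p^2/(p-1)>p$, we obtain
\begin{equation}\label{Eq16}
|f(y,u(y))|\le C(1+|y|)^{-p}G_\Omega(y)^{p-1}.
\end{equation}
Let $K$ be the ball which defines $G_\Omega$. As $d$ is $1$--Lipschitz, the points $x$ such that $B(x,d(x)/2)$ meets $K$ form a relatively compact subset of $\Omega$. On this set, the estimate follows from $u\in C^1(\Omega)$.

For any other $x$, the Harnack inequality gives $G_\Omega\le CG_\Omega(x)$ in $B(x,d(x)/4)$. We also have $1+|y|\ge3d(x)/4$ for $y$ in this ball. By \eqref{Eq16}, the function $\xi\mapsto u(x+d(x)\xi)/G_\Omega(x)$ and its $p$--Laplacian are bounded in $B(0,1/4)$, uniformly in $x$. Its gradient at the origin is therefore bounded, which is the second estimate in \eqref{Th1Eq1}.
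\end{proof}

We next remove the assumption of finite energy in the whole space.

\begin{proof}[Proof of the last assertion of Theorem~\ref{Th1}]
Let $u\in W^{1,p}_{\rm loc}(\R^n)$ be a weak solution such that $\kappa<1$. Then $(u,v)$ satisfies (H1). By Lemma~\ref{Lem5}, applied to $u$ and $-u$, it is enough to check (H2).

Fix $\chi\in C_c^\infty(\R^n)$ with $0\le\chi\le1$ and $\chi=1$ in $B(0,1)$, and set $\chi_j(x):=\chi(x/j)$. By H\"older's inequality,
$$\eps_j:=\int_{A_0}u^p|\nabla\chi_j|^p\le\|\nabla\chi\|_{L^n}^p\,\|u\|^p_{L^{p^*}(A_0\setminus B(0,j))}\longrightarrow0.$$
By \eqref{Eq12}, this proves (H2) when $p\le2$. When $p>2$, it remains to show that $\nabla u\in L^p(A_t)$ for all $t>0$.

Let $\Phi=\Phi_{t,1}$ and
$$I_j:=\int\Phi^2\chi_j^p|\nabla u|^p,\qquad Y_j:=\int_{A_t}u^p\chi_j^pM.$$
We test the equation with $u\Phi(\ell)^2\chi_j^p$. Young's inequality and the bound $|a|^{p-2}|a-b|^2\le CM$ give
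\begin{align*}
I_j&\le m(0)+2\int\Phi\chi_j^pu^p|a|^{p-1}|a-b|+p\int\Phi^2\chi_j^{p-1}|\nabla u|^{p-1}u|\nabla\chi_j|\\
&\le m(0)+\tfrac12I_j+CY_j+C\eps_j.
\end{align*}
On the other hand, \eqref{Lem3Eq4} only requires (H1). Together with \eqref{Eq12} and H\"older's inequality, it yields
$$Y_j\le Cm(0)+C\eps_j+CI_j^{1-2/p}\eps_j^{2/p}.$$
Hence $(I_j)$ is bounded, and $\nabla u\in L^p(A_{2t})$ by Fatou's lemma. Since $t>0$ is arbitrary, (H2) follows.
\end{proof}

\section{Optimality}\label{Sec5}

We first test \eqref{Th1Eq3} on the extremal functions of the Sobolev inequality.

\begin{remark}\label{Rem}
\rm Let $p':=p/(p-1)$ and $U(x):=(1+|x|^{p'})^{-(n-p)/p}$. This function solves $-\Delta_pU=\Lambda U^{p^*-1}$ in $\R^n$, with $\Lambda\|U\|_{L^{p^*}}^{p^*-p}=S$. We write $U(r)$ for its value on $\{|x|=r\}$.

For the constant $v=U(r)$, we have $\{U>v\}=B(0,r)$ and $\kappa<1$. As $r\to\infty$, $\sup(U/v)\to\infty$, so the threshold $1$ is sharp. As $r\to0$, we have $\kappa\asymp r^p$ and
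$$\sup(U/v)-1\asymp r^{p'}\asymp\kappa^{1/(p-1)}.$$
For $v=\min(1,U(r)r^\gamma|x|^{-\gamma})$, we have $\{U>v\}=\{|x|>r\}$, and
$$\sup(U/v)-1\asymp r^{-p'}\asymp\kappa\quad\text{as }r\to\infty.$$
Thus the exponent $\alpha$ in Theorem~\ref{Th1} is optimal for all $p\in(1,n)$.
\end{remark}

In the general setting, a single family of examples shows that both exponents are optimal.

\begin{proof}[Proof of Theorem~\ref{Th2} (iii)]
Fix real numbers $a<b$ and put $H:=J(b)-J(a)$. We choose the constants $\lambda$ and $W$ so that the strictly concave function
$$P(z):=W-\lambda z-(p-1)|z|^{p'}$$
vanishes at $J(a)$ and $J(b)$. Then $P>0$ between these points, and a direct computation gives
\begin{equation}\label{Eq17}
P'(J(a))=-\lambda-pa=\frac{E(a,b)}H>0,\qquad P'(J(b))=-\lambda-pb<0.
\end{equation}
We take $\Omega=\R$, $d\mu=e^{\lambda x}dx$, and the constant potential $W$. For $c\in\{a,b\}$, we have $W=\lambda J(c)+(p-1)|c|^p$, so Young's inequality gives
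$$\big(|\varphi'|^p+W|\varphi|^p\big)e^{\lambda x}\ge J(c)\big(e^{\lambda x}|\varphi|^p\big)'.$$
We integrate this inequality over $(-\infty,x)$ with $c=b$ and over $(x,\infty)$ with $c=a$. The result is
\begin{equation}\label{Eq18}
Q(\varphi)\ge He^{\lambda x}|\varphi(x)|^p\quad\text{for all }x\in\R\text{ and }\varphi\in X_c(\R).
\end{equation}

Fix $k\in(0,1)$ and let $R>1$. We define a continuous function $z:\R\to[J(a),J(b)]$ as follows:
\begin{itemize}
\item $z=J(b)$ on $(-\infty,-1/R]$ and $z=J(a)$ on $[R+1,\infty)$;
\item $z(0)=J(b)-kH$ and $z'=P(z)$ on $[0,R]$;
\item $z$ is affine on $[-1/R,0]$ and on $[R,R+1]$.
\end{itemize}
Let $u>0$ be given by $u(0)=1$ and $J(u'/u)=z$. Then $\LL u=Vu^{p-1}$, where $V:=P(z)-z'$ is nonnegative and supported in $[-1/R,0]\cup[R,R+1]$. By \eqref{Eq17}, the function $w:=e^{\lambda x}u^p$ decays exponentially at $\pm\infty$. Since $u'/u$ is bounded, standard cutoff functions show that $u$ satisfies the Dirichlet condition.

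We set $\sigma:=Vu^{p-q}$ and $\Lambda:=1$, so that $\LL u=\sigma u^{q-1}$. By \eqref{Eq18}, condition \eqref{Eq7} holds with
$$S:=H\bigg(\int_\R Vw^{1-q/p}dx\bigg)^{-p/q}.$$
The function $v(x):=u(R)e^{b(x-R)}$ satisfies $\LL v=0$, and $\{u>v\}=(-\infty,R)$. Hence
$$\kappa=\frac1H\bigg(\int_\R Vw^{1-q/p}dx\bigg)^{p/q}\bigg(\int_{-1/R}^0Vw\,dx\bigg)^{1-p/q}.$$

We now let $R\to\infty$. On $[-1/R,0]$, we have $w\to1$ uniformly, and the integral of $V$ tends to $kH$. The solution of $z'=P(z)$ tends to $J(b)$ at infinity, and $\lambda+pb>0$. Therefore $w\to\infty$ uniformly on $[R,R+1]$, while $V$ stays bounded there. It follows that $\kappa\to k$. At the same time,
$$\log\frac{u(0)}{v(0)}=\int_0^R\big(b-J^{-1}(z)\big)dx\longrightarrow I(k):=\int_{J(b)-kH}^{J(b)}\frac{b-J^{-1}(s)}{P(s)}\,ds.$$

Suppose that part (ii) holds with exponents $\alpha'$ and $\beta'$. Then
$$e^{I(k)}\le1+Ck^{\alpha'}(1-k)^{-\beta'}\quad\text{for all }k\in(0,1).$$
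As $k\to0$, we have $I(k)\asymp k$ if $b\ne0$ and $I(k)\asymp k^{1/(p-1)}$ if $b=0$. Hence $\alpha'\le\alpha$. As $k\to1$, \eqref{Eq17} gives
$$I(k)\sim\frac{b-a}{P'(J(a))}\log\frac1{1-k}=\frac{M(a,b)}{E(a,b)}\log\frac1{1-k}.$$
Hence $\beta'\ge M(a,b)/E(a,b)$ for all $a<b$. This quotient is unchanged when $(a,b)$ is replaced by $(-a,-b)$, and so $\beta'\ge\beta$.
\end{proof}

We end with the Dini condition.

\begin{proof}[Proof of Corollary~\ref{Cor}]
We write $G:=G_{\R^n}$ and $g(x,s):=\Lambda|x|^{-p}\omega(|x|^{n-p}s^p)$. Our assumptions on $\omega$ give
\begin{equation}\label{Eq19}
\omega(y)\le\omega(r)\big(1+(y/r)^{p/(n-p)}\big)\quad\text{for all }y\ge0\text{ and }r>0.
\end{equation}
If $\varphi\in D_0^{1,p}(\R^n)$ and $\|\nabla\varphi\|_{L^p}^p\le r$, then the Hardy and Sobolev inequalities yield
$$\int g(x,|\varphi|)|\varphi|^pdx\le\Lambda\omega(r)\int\Big(\frac{|\varphi|^p}{|x|^p}+r^{-\frac p{n-p}}|\varphi|^{p^*}\Big)dx\le C\Lambda\,r\,\omega(r).$$

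Assume (a), and take $\Omega:=\R^n\setminus\{0\}$, for which $D_0^{1,p}(\Omega)=D_0^{1,p}(\R^n)$. By \eqref{Eq19} with $r=1$ and the regularity recalled in Section~\ref{Sec4}, solutions are continuous in $\Omega$. Lemma~\ref{Lem1} and Theorem~\ref{Th2} (i) with $v=G$ then give (b).

Assume now that (a) fails. For $r=|x|$, we define
$$h(r):=r^{-p}\omega\big(r^{n-p}G^p\big)G^{p-1}=\begin{cases}r^{-p}\omega(r^{n-p})&\text{if }r\le1,\\ r^{-n}\omega(r^{-\gamma})&\text{if }r\ge1,\end{cases}$$
and
$$F(r):=\int_0^rs^{n-1}h(s)\,ds,\qquad u(r):=\int_r^\infty\big(s^{1-n}F(s)\big)^{\frac1{p-1}}ds.$$
We have $F(r)\le Cr^{n-p}$ for $r\le1$ and $F(r)\le C(1+\log r)$ for $r\ge1$. Therefore $u\in D_0^{1,p}(\R^n)$ and $-\Delta_pu=h$ in $\R^n$. Moreover, $u\ge cG$ for some $c>0$. By \eqref{Eq19}, it follows that $h\le g(x,u)u^{p-1}$ if $\Lambda$ is large. Thus $u$ solves \eqref{Eq1} with
$$f(x,s):=\frac{h(|x|)}{g(x,u(x))\,u(x)^{p-1}}\;g(x,|s|)|s|^{p-1},$$
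and this function satisfies \eqref{Eq8}.

If $p\le2$, then $\int_0^1\omega(r)\,dr/r=\infty$, so $F(r)\to\infty$ as $r\to\infty$. Hence
$$r^\gamma u(r)\ge\gamma^{-1}F(r)^{1/(p-1)}\longrightarrow\infty.$$
If $p>2$, we use that $h$ is nonincreasing on $(0,1]$, which gives $F(r)\ge r^nh(r)/n$ there. Hence $-u'(r)\ge c\,\omega(r^{n-p})^\alpha/r$ for $r\le1$, and $u(r)\to\infty$ as $r\to0$. In both cases $u/G$ is unbounded, so (b) fails.
\end{proof}

\end{document}
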